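# The Nonlinear Meissner Effect Beyond the Local Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the Meissner response of a clean superconductor with line nodes when the Doppler shift, the nonlocal energy $v_f/\lambda$ and the temperature are all comparable. For a specular mirror surface the transport equation is solved to all orders in the decaying flow. To leading order in $\xi_0/\lambda$ the nodal free energy is a universal function built from Kummer functions. At $T=0$ it is analytic at $H=0$, and the singularity of the local theory is replaced by a sequence of kinks in the penetration depth. For a (100) face of a $d_{x^2-y^2}$ superconductor the kinks occur at $H_n=(2n-1)\Phi_0/4\lambda^2$. The first lies below $H_{c1}$ in a strongly type-II material, and there the slope $d\lambda/dH$ jumps by $3.19$ times the slope predicted by local theory. We also obtain the $H^2$ coefficient and the field dependence of the $T^2$ term in closed form. When the nodal states disperse along the $c$ axis, the $H^3$ in-plane torque becomes $H^4\ln(1/H)$ at low field.

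## I. Introduction

If the gap of a superconductor has line nodes, the Doppler shift from a weak screening current populates quasiparticle states even at $T=0$. Yip and Sauls [1] and Xu, Yip and Sauls (XYS) [2] showed that this produces a penetration depth linear in $|H|$ and an in-plane torque proportional to $H^3$. The anisotropy of both quantities locates the nodes. The theory was extended numerically and to finite samples [3]. Searches in YBa$_2$Cu$_3$O$_{6.95}$ crystals did not find the predicted behavior [4]. The effect has since been reported in microwave intermodulation [5] and in the penetration depth of CeCoIn$_5$ and LaFePO [6].

The calculations of Refs. [1–3] take the current to be a local function of the flow. Kosztin and Leggett [7] pointed out that locality fails near a node, where the coherence length diverges. Li, Hirschfeld and Wölfle (LHW) [8,9] then observed that the Doppler shift reaches the nonlocal energy $v_f/\lambda$ only at $H\sim H_{c1}$, so that a local description is inadequate in most of the Meissner state.

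LHW calculated the crossover from the linear nonlocal kernel in a *uniform* flow, fixed at its surface value. They obtained a smooth change from $H^2$ to $|H|$, and found that a correction for the decay of the flow did not alter this picture. Other nonlocal treatments expand in the vector potential [10,11], and Jujo [10] argued that nonlocality makes this expansion converge. Neither approach is controlled when the two energies are comparable. We know of no earlier solution in that regime.

In this paper we give such a solution, with the following results.

(i) The nodal free energy is determined by one universal function, Eqs. (7) and (8), for any ratio of the Doppler, nonlocal and thermal energies. The results of XYS and of Kosztin and Leggett are limits of it.

(ii) The $H^2$ term of the penetration depth at $T=0$ is about seventy times smaller than the uniform-flow estimate. The $T^2$ term grows strongly with field.

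(iii) The crossover is not smooth. The penetration depth has a kink whenever a reflected nodal trajectory encloses a half-integer number of flux quanta, and is analytic at all other fields. We find the size of every kink.

(iv) The in-plane torque is obtained throughout the crossover. Its low-field law is $H^4\ln(1/H)\sin4\theta$.

Several ingredients are known. We use the relation of the quasiclassical propagator to Andreev wave functions and their determinant [12,13]. The one-dimensional Dirac equation in an exponential cusp was solved in Ref. [14]. In work on graphene waveguides, Stone, Downing and Portnoi [15] found the zero modes of that potential and their threshold, and Hartmann and Portnoi [16] noted that such thresholds depend only on the integrated potential. States bound by the screening current just below an isotropic gap go back to Pincus [17]. The new results concern the free energy of the nodal states, its singularities and the magnetic response.

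Section II contains the solution of the transport equation. Section III treats weak fields and Sec. IV the thresholds. Section V treats the torque and the conditions for observation. Supporting estimates are in the appendices.

### Surfaces and symmetries

We use weak-coupling quasiclassical theory for a clean singlet superconductor with a real gap and simple line nodes, without Fermi-liquid corrections. The sample occupies $z>0$ and the field is parallel to its surface. The surface is specular and is a mirror plane under which the gap is even. It therefore causes no pair breaking at $H=0$. The (100) and (001) faces of a $d_{x^2-y^2}$ superconductor are of this type. The (110) face, where Andreev states dominate the nonlinearity [18], is excluded.

We set $\hbar=k_B=1$ and $\Phi_0=\pi c/e$. The symbol $\lambda$ denotes the local London depth at $T=H=0$. The Fermi velocity has component $u$ along the flow and $\pm w$ along $z$, with $w>0$. The Doppler shift is $\sigma(z)=up_s(z)$, with $p_s=eA/c$. Our small parameter is

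$$
\eta=\max\{|\sigma(0)|,\ w/\lambda,\ T\}/\Delta_0\ll1 . \tag{1}
$$

All results for the response are the leading nodal correction in $\eta$. Nothing is assumed about the ratios of the three energies in Eq. (1).

## II. Quasiclassical theory in a decaying flow

### Free energy of a trajectory

The gap and the Doppler shift are the same on the incoming and outgoing parts of a reflected trajectory. We unfold the trajectory onto the line $s=\pm z/\lambda$ and measure energies in units of $w/\lambda$:

$$
\epsilon=\epsilon_n\lambda/w,\qquad m=\Delta\lambda/w,\qquad t=T\lambda/w,\qquad V(s)=\sigma(\lambda|s|)\,\lambda/w .
$$

We also write $\epsilon=\nu\cos\varphi$, $m=\nu\sin\varphi$ and $\zeta=\cos\varphi$, with $\nu\ge0$. After a constant rotation in particle-hole space, the Eilenberger equation and the current are

$$
\partial_s\hat g=[K,\hat g],\qquad K=(\epsilon+iV)\tau_3+m\tau_1,\qquad \hat g^2=1, \tag{2}
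$$

$$
j(z)=2\pi i\,eN_fT\sum_n\langle u\,g\rangle,\qquad g=\tfrac12{\rm Tr}\,\tau_3\hat g . \tag{3}
$$

Here $N_f$ is the single-spin density of states and $\langle\cdots\rangle$ is the Fermi-surface average.

Let $\psi$ solve $\psi'=K\psi$ with $\psi\simeq e^{\nu s}(\cos\frac\varphi2,\sin\frac\varphi2)^T$ as $s\to-\infty$. Since $K$ is symmetric and even in $s$, the row vector $\bar\psi(s)=\psi(-s)^T$ obeys $\bar\psi'=-\bar\psi K$. Hence

$$
D=\bar\psi\psi=\psi_1(0)^2+\psi_2(0)^2 \tag{4}
$$

is independent of $s$. The matrix $\hat g=2\psi\bar\psi/D-1$ solves Eq. (2) and has the bulk limit at both ends. Its component $g=\bar\psi\tau_3\psi/D$ is even in $s$, so no current flows normal to the surface.

First-order perturbation theory gives $\delta\ln D=i\int ds\,g\,\delta V$. In addition, $D(-\epsilon)=D(\epsilon)^*$. The functional

$$
\Omega[p_s]=-\pi N_fT\sum_n\big\langle w\ln|D|\big\rangle \tag{5}
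$$

therefore vanishes at $p_s=0$ and satisfies $j=-e\,\delta\Omega/\delta p_s$. It is the free energy of the flow per unit area.

### Solution for the London profile

The London approximation to Eq. (5) is $\Omega_L=N_f\int_0^\infty dz\,\langle\sigma^2\rangle$, for which $\lambda^{-2}=8\pi e^2N_f\langle u^2\rangle/c^2$. The corresponding Gibbs energy has its minimum, $-\lambda H^2/8\pi$, at $B=He^{-z/\lambda}$. For this profile

$$
V(s)=a\,e^{-|s|},\qquad a=\frac uw\,\frac{\pi\lambda^2H}{\Phi_0}. \tag{6}
$$

Define $f_\alpha(x)={}_1F_1(\alpha;2\nu+1;x)$. For $s\le0$ the solution is

$$
\psi=e^{\nu s-iV}\Big(\cos\tfrac\varphi2\,f_{\nu+\epsilon+1}(2iV),\ \ \sin\tfrac\varphi2\,f_{\nu+\epsilon}(2iV)\Big)^T .
$$

Indeed, with $x=2iV$ and $\alpha=\nu+\epsilon$, the two components of $\psi'=K\psi$ become the contiguous relations

$$
xf_{\alpha+1}'=(2\nu-\alpha)f_\alpha+(\alpha-2\nu+x)f_{\alpha+1},\qquad xf_\alpha'=\alpha(f_{\alpha+1}-f_\alpha).
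$$

Thus

$$
D(\nu,\zeta,a)=e^{-2ia}\left[\frac{1+\zeta}2\,f_{\nu(1+\zeta)+1}(2ia)^2+\frac{1-\zeta}2\,f_{\nu(1+\zeta)}(2ia)^2\right]. \tag{7}
$$

This function is entire in $\zeta$ and $a$, and analytic in $\nu$ for ${\rm Re}\,\nu>-\frac12$. Kummer's transformation gives $D(\nu,\zeta,a)=D(\nu,-\zeta,-a)$.

### Nodal free energy

For the profile (6),

$$
\Omega-\Omega_L=-\frac{N_f}{2\lambda}\Big\langle w^2\Big[a^2+2\pi t\sum_n\ln|D|\Big]\Big\rangle .
$$

The square bracket falls as $m^{-2}$ for $|m|\gg1,|a|,t$ (Appendix A). The average is therefore dominated by the nodes. We may fix $u$ and $w$ at their nodal values and integrate over $m$. This defines the universal function

$$
F(a,t)=\int_{-\infty}^\infty dm\,\Big[a^2+2\pi t\sum_n\ln|D|\Big],\qquad \epsilon=(2n+1)\pi t , \tag{8}
$$

and gives

$$
\Omega_{\rm nod}=-\frac{N_f}{2\lambda^2}\big\langle\delta(\Delta)\,w^3F(a,t)\big\rangle . \tag{9}
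$$

This energy is of order $\eta\,\Omega_L$. The Gibbs energy is stationary at the London profile, so the resulting distortion of the profile contributes only at the next order. The same is true of the order parameter, because the free energy is stationary in $\Delta$ and $\Omega_L$ does not depend on it. To the stated accuracy, then, $G=-\lambda H^2/8\pi+\Omega_{\rm nod}$.

We define the penetration depth by the differential flux,

$$
\lambda_{\rm eff}=\frac{d}{dH}\int_0^\infty B\,dz=-4\pi\frac{\partial^2G}{\partial H^2}
=\lambda+\frac{\langle\delta(\Delta)\,w\,u^2\,\partial_a^2F\rangle}{4\langle u^2\rangle}. \tag{10}
$$

In a local theory the first integral of the London equation makes this equal to $H/|B'(0)|$, the definition used by XYS.

At $T=0$ the sum in Eq. (8) becomes an integral. Using $\int d\epsilon\,m^2/2\nu^3=1$, we obtain the absolutely convergent form

$$
F(a)=\int_0^\infty\nu\,d\nu\int_0^{2\pi}d\varphi\,\Big[\ln|D|+\frac{a^2\sin^2\varphi}{2\nu}\Big]. \tag{11}
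$$

## III. Weak-field penetration depth of a $d_{x^2-y^2}$ superconductor

Consider a (100) face with $\vec H\parallel\hat c$. The nodal velocities lie along the diagonals, so $|u|=w$ and $|a|=\pi\lambda^2H/\Phi_0$ for all four nodes. Let $\mu\Delta_0$ be the angular slope of the gap at a node. For a cylindrical Fermi surface $\langle\delta(\Delta)X\rangle=\sum_{\rm nodes}X/2\pi\mu\Delta_0$, and Eq. (10) becomes

$$
\lambda_{\rm eff}=\lambda+\frac{\ell}{2\pi}\,\partial_a^2F(a,t),\qquad \ell=\frac{v_f}{\sqrt2\,\mu\Delta_0}. \tag{12}
$$

### Zero temperature

Section IV shows that $F(a)$ is analytic at $a=0$. To find its Taylor coefficients, expand $\psi$ in the eigenvectors of $K$ at $V=0$:

$$
\psi=P\Big[(\cos\tfrac\varphi2,\ \sin\tfrac\varphi2)^T+\Gamma\sin\varphi\,(\sin\tfrac\varphi2,\ -\cos\tfrac\varphi2)^T\Big].
$$

For $s\le0$ use the variable $y=iV$, and put $b=2\nu$. Then

$$
y\frac{d\Gamma}{dy}+b\Gamma=y\,(1-2\zeta\Gamma-\Gamma^2\sin^2\varphi),
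$$

$$
\ln D=2i\zeta a+2\sin^2\varphi\int_0^{ia}\Gamma\,dy+\ln\big[1+\Gamma(ia)^2\sin^2\varphi\big]. \tag{13}
$$

The series $\Gamma=\sum_k\Gamma_ky^k$ begins with

$$
\Gamma_1=\frac1{b+1},\qquad \Gamma_2=\frac{-2\zeta}{(b+1)(b+2)},\qquad \Gamma_3=\frac{-2\zeta\Gamma_2-\Gamma_1^2\sin^2\varphi}{b+3}.
$$

The even terms of $\ln D$ are real and the odd terms are imaginary. Hence

$$
\ln|D|=-a^2\sin^2\varphi\,\frac{b+2}{(b+1)^2}+a^4\big[X\sin^2\varphi\cos^2\varphi-Y\sin^4\varphi\big]+\cdots, \tag{14}
$$

where

$$
X=\frac{2(b+5)}{(b+1)^2(b+2)(b+3)}+\frac4{(b+1)^2(b+2)^2},\qquad
Y=\frac{b+5}{2(b+1)^3(b+3)}+\frac1{2(b+1)^4}.
$$

At order $a^2$ the bracket in Eq. (11) is $a^2\sin^2\varphi/[b(b+1)^2]$, which integrates to $\pi a^2/4$. The $a^4$ coefficient is $(\pi/16)\int_0^\infty b\,(X-3Y)\,db$. By partial fractions, taking the terms in the order written,

$$
\int_0^\infty bX\,db=(12\ln2-3\ln3-4)+(12\ln2-8),\qquad
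\int_0^\infty bY\,db=\Big(\frac34-\frac38\ln3\Big)+\frac1{12}.
$$

Therefore

$$
F(a)=\frac\pi4a^2+\frac{\pi C}{16}a^4+O(a^6),\qquad C=24\ln2-\frac{15}8\ln3-\frac{29}2=0.0756\ldots \tag{15}
$$

and

$$
\lambda_{\rm eff}=\lambda+\frac\ell4+\frac{3C}8\,\ell\left(\frac{\pi\lambda^2H}{\Phi_0}\right)^2+O(H^4). \tag{16}
$$

To compare with earlier work, take $\mu=2$ and $\xi_0=v_f/\pi\Delta_0$. The constant $\ell/4=\pi\xi_0/8\sqrt2$ is the nonlocal shift of linear response. It agrees with the constant in Eq. (10) of Ref. [8].

The field-dependent term in Eq. (16) is $0.0315\,\xi_0a^2$, whereas Ref. [8] gives $2.2\,\xi_0a^2$. Their definition, flux divided by field, would reduce our coefficient by a further factor of three. The physical difference is that a uniform flow creates a pocket of occupied states at any field. As we show below, a decaying flow creates none until a threshold is reached.

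### Thermal excitations

For $t\gg1,|a|$, the term $-a^2m^2/2\nu^3$ of $\ln|D|$ gives $F\simeq2\pi(\ln2)\,t\,a^2$. Equation (12) then reduces to the familiar $\delta\lambda/\lambda=2(\ln2)\,T/\mu\Delta_0$ [2].

For $t\to0$ at fixed $|a|<\pi/4$, Appendix B gives

$$
F(a,t)=F(a)+\frac{\pi^3}3\,t^2\,(\sec2a-1)+o(t^2). \tag{17}
$$

With $H_1=\Phi_0/4\lambda^2$ and $\chi=\pi H/2H_1$, it follows that

$$
\lambda_{\rm eff}(T,H)-\lambda_{\rm eff}(0,H)\simeq\frac{2\pi^2}3\,\ell\left(\frac{T\lambda}{w}\right)^2\sec\chi\,\big(2\sec^2\chi-1\big). \tag{18}
$$

At $H=0$ this is the nonlocal $T^2$ law of Kosztin and Leggett. The coefficient has grown by a factor $3\sqrt2$ at $H=H_1/2$, and it diverges as $(H_1-H)^{-3}$. The divergence comes from a surface state with $|E|\simeq|\Delta|\cos\chi$, whose dispersion flattens as $H\to H_1$.

## IV. Nonlinear response and flux-quantized thresholds

At $T=0$, singularities of $F$ can arise only from zeros of $D$, since the region of large $\nu$ contributes an analytic function of $a$ (Appendix A). We first locate all the zeros and then integrate across them. Since $F$ is even, we take $a\ge0$.

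### Zero-energy states

The equation $\psi'=K\psi$ implies $(|\psi_1|^2-|\psi_2|^2)'=2\epsilon|\psi|^2$. Combining this with Eq. (4) gives

$$
|D|\ge2|\epsilon|\int_{-\infty}^0|\psi|^2ds . \tag{19}
$$

For $\nu>0$, zeros on the domain of integration thus occur only at $\zeta=0$, and they are simple in $\zeta$. At $\nu=0$, Eq. (7) reduces to

$$
D=\cos2a+i\zeta\sin2a , \tag{20}
$$

so the same conclusion holds there.

At $\zeta=0$ take $m=\nu$ and put $\psi_{1,2}=(p\pm iq)/\sqrt2$. Then

$$
p'=\nu p-Vq,\qquad q'=Vp-\nu q,\qquad D=p(0)^2-q(0)^2 .
$$

For $s\le0$ the solution is $(p,q)=N\sqrt V\,\big(J_{\nu-1/2}(V),\,J_{\nu+1/2}(V)\big)$, with $N>0$ [15]. Write $p+iq=Re^{i\vartheta}$ with $\vartheta(-\infty)=0$. Then $D=R^2\cos2\vartheta$, evaluated at $s=0$.

The equations of motion give $(p\,\partial_\nu q-q\,\partial_\nu p)'=-2pq$. At $s=0$, therefore,

$$
R^2\,\partial_\nu\vartheta=-2N^2\int_0^aJ_{\nu-1/2}J_{\nu+1/2}\,dx=-2N^2\sum_{k=0}^\infty J^2_{\nu+k+1/2}(a)<0 . \tag{21}
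$$

The second equality follows by summing $(J_{r+1}^2)'=J_rJ_{r+1}-J_{r+1}J_{r+2}$.

At $\nu=0$ we have $p=\cos V$ and $q=\sin V$, so $\vartheta(0)=a$. As $\nu\to\infty$, $\vartheta(0)\to0$. By Eq. (21) the decrease between these values is strictly monotonic. Consequently $D$ has exactly one zero $\nu_n(a)$ for each $n\ge1$ such that

$$
a\ge a_n=(2n-1)\,\pi/4 . \tag{22}
$$

This zero is simple in $\nu$, and it lies at $\nu=0$ precisely when $a=a_n$. At $\nu=0$, Eq. (21) reads

$$
\partial_\nu\vartheta=-\int_0^a\frac{\sin2x}{x}\,dx=-{\rm Si}(2a). \tag{23}
$$

### Singular part of the free energy

Near any zero, the implicit function theorem gives a unique root of $D$ in the complex $\zeta$ plane. For real $\nu$ and $a$ we have $D(\nu,\zeta,a)^*=D(\nu,-\zeta^*,a)$, so this root is imaginary. Write it as $\zeta=i\beta(\nu,a)$. The function $\beta$ is real analytic, and $\partial_\nu\beta\ne0$ at the zero by Eq. (21).

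For $(\nu,a)$ near the zero, $D/(\zeta-i\beta)$ is analytic and nonzero on all of $-1\le\zeta\le1$. The only nonanalytic part of the angular integral in Eq. (11) is therefore

$$
\int_0^{2\pi}d\varphi\,\ln|\cos\varphi-i\beta|=2\pi\,({\rm arsinh}\,|\beta|-\ln2).
$$

Apart from an analytic function, this equals $4\pi\,{\rm arsinh}(-\beta)\,\Theta(-\beta)$.

If $\nu_n>0$, the remaining integral over $\nu$ has an analytic integrand and an analytic endpoint $\nu_n(a)$. It is then analytic in $a$. There are only finitely many zeros at each $a$, so **$F(a)$ is analytic for all real $a$ except $a=\pm a_n$.**

At $a=a_n$ a zero enters through the endpoint $\nu=0$. Let $\delta=a-a_n$ and $S_n={\rm Si}(2a_n)$. Equations (20) and (23) give, to first order,

$$
D\simeq\sin2a_n\,\big(i\zeta+2S_n\nu-2\delta\big),\qquad \beta\simeq2(S_n\nu-\delta). \tag{24}
$$

The region $\beta<0$ exists only for $\delta>0$, where it is $0\le\nu<\nu_n\simeq\delta/S_n$. Hence

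$$
F_{\rm sing}=4\pi\,\Theta(\delta)\int_0^{\nu_n}\nu\,{\rm arsinh}(-\beta)\,d\nu=\frac{4\pi}{3S_n^2}\,\Theta(\delta)\,\big[\delta^3+O(\delta^4)\big]. \tag{25}
$$

Thus $F''$ is continuous, while $F'''$ jumps by $8\pi/S_n^2$.

Equation (24) shows what happens physically. Continued to real energy, it describes a bound state with $E\simeq2|m|(\delta-S_n|m|)$, in units of $w/\lambda$. For $\delta>0$ this state has crossed the Fermi level in a small interval of $m$. Each threshold is therefore a Lifshitz transition of the surface spectrum.

### Kinks in the penetration depth

For $|a|\to\infty$, Appendix A gives

$$
F(a)\simeq\frac{2\pi}9|a|^3 . \tag{26}
$$

Using this local form in Eq. (12) gives $\delta\lambda=\frac23\ell|a|=\lambda H/\sqrt2H_0$, where $H_0=3c\mu\Delta_0/2e\lambda v_f$. This is the XYS result for flow along an antinode.

Comparison with Eq. (25) gives our main result. At $T=0$ the penetration depth of the (100) face has kinks at the fields $H_n$, with

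$$
\boxed{\;H_n=(2n-1)\frac{\Phi_0}{4\lambda^2},\qquad
\left[\frac{d\lambda_{\rm eff}}{dH}\right]_{H_n^-}^{H_n^+}=\frac{6}{{\rm Si}^2\big[(n-\frac12)\pi\big]}\;\frac{\lambda}{\sqrt2\,H_0}\;} \tag{27}
$$

The last factor is the slope in the local theory. The numerical prefactor is $3.19$ for $n=1$ and $2.32$ for $n=2$, and it tends to $24/\pi^2$ for large $n$. The jumps do not die out. Although $F$ approaches the local result, the slope $d\lambda_{\rm eff}/dH$ never converges to its local value at $T=0$.

The fields $H_n$ depend on neither $\Delta_0$, $\mu$ nor $v_f$, and they have a geometric meaning. For any integrable flow profile, $K\to iV\tau_3$ as $\nu\to0$. Equation (20) then holds with $2a$ replaced by

$$
\int V\,ds=\frac{\pi}{\Phi_0}\int_0^\infty\frac{2uz}{w}\,B(z)\,dz .
$$

The last integral is the flux through the wedge between the incoming and reflected nodal rays. A threshold occurs when this flux is $(n-\frac12)\Phi_0$.

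## V. Anisotropy of the in-plane magnetic torque

We now turn to the geometry of XYS, a thick slab with (001) faces of area $A$. The field lies in the plane at an angle $\theta$ to a nodal direction. Take a weakly warped cylindrical Fermi surface with $w=w_0|\sin k|$ along each line node, where $k$ is the $c$-axis momentum in lattice units. If $w_0=0$ the local theory applies. Otherwise define

$$
H_\perp=\frac{w_0}{v_f}\frac{\Phi_0}{\pi\lambda^2},\qquad h=\frac H{H_\perp},\qquad \ell_\perp=\frac{w_0}{\mu\Delta_0}.
$$

For this Fermi surface $H_\perp=\Phi_0/\pi\lambda\lambda_c$. Summing Eq. (9) over the four nodes and both faces gives

$$
U(\theta)=-\frac{AH_\perp^2\ell_\perp}{4\pi^2}\big[F_\perp(h\cos\theta)+F_\perp(h\sin\theta)\big], \tag{28}
$$

$$
F_\perp(h)=\frac2\pi\int_0^{\pi/2}dk\,\sin^3k\ F\!\left(\frac h{\sin k},\ \frac{T\lambda}{w_0\sin k}\right). \tag{29}
$$

The torque is $\tau=-\partial U/\partial\theta$.

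Two derivatives of Eq. (28) with respect to $H$ give

$$
\lambda_{\rm eff}(H\parallel{\rm antinode})=\lambda_{\rm eff}(H/\sqrt2\parallel{\rm node}). \tag{30}
$$

The factor $1/\sqrt2$ of XYS therefore survives nonlocality at any $T\ll T_c$, provided it is read as a rescaling of the field.

At $T=0$ and $h\gg1$, Eq. (26) gives $F_\perp\simeq2\pi|h|^3/9$. Then

$$
U\simeq-\frac{A\lambda H^3}{12\pi H_0}\big(|\cos\theta|^3+|\sin\theta|^3\big),
$$

which is the thick-slab anisotropy energy of XYS, including its coefficient.

For $0<h\ll1$, write $F=\pi a^2/4+\tilde F$ and change variables to $a=h/\sin k$:

$$
F_\perp(h)=\frac{h^2}2+\frac{2h^4}\pi\int_h^\infty\frac{\tilde F(a)\,da}{a^4\sqrt{a^2-h^2}} .
$$

Split the integral at a small fixed $a_0$. The part above $a_0$ converges by Eq. (26) and is analytic in $h^2$. Below $a_0$ we use the Taylor series (15), whose first term gives $(\pi C/16)\,{\rm arcosh}(a_0/h)$. Thus

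$$
F_\perp(h)=\frac{h^2}2+\frac C8\,h^4\ln\frac1h+O(h^4),
$$

and this expansion may be differentiated. The quadratic term makes an isotropic contribution to Eq. (28). The leading torque is

$$
\tau=-\frac{C}{32\pi^2}\,A\,\ell_\perp\frac{H^4}{H_\perp^2}\,\ln\frac{H_\perp}H\,\sin4\theta+O(H^4). \tag{31}
$$

The logarithm comes from the parts of the line node where the velocity is nearly parallel to the surface. Because $C$ is small, a fit to data would need the nonlogarithmic term as well, which is contained in Eq. (29).

### Conditions for observation

With $H_{c1}\simeq\Phi_0(\ln\kappa+0.5)/4\pi\lambda^2$, the first kink lies below $H_{c1}$ for $\kappa\gtrsim14$. For $\kappa=100$ it is at $0.6\,H_{c1}$. Nonlocality therefore leaves a sharp signature of the nodes inside the Meissner state.

As an illustration take $\lambda=1400$ Å and $\mu\Delta_0=5.1\,T_c$ from Ref. [2], together with $T_c=93$ K and $v_f=2.5\times10^7$ cm/s. Then $H_1\simeq260$ G, $\ell\simeq29$ Å and $w/\lambda\simeq10$ K. The slope jumps by about $0.18$ Å/G at $H_1$.

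The experimental requirements are severe. At $T>0$, Eq. (19) excludes zeros of $D$ and the kinks are rounded. By Eq. (24) the new pocket has depth $\delta^2/2S_n$, so the kink is resolved only for $t\ll\delta^2/2S_n$. In the example this means temperatures well below $0.5$ K at $H=1.5H_1$. The bound state extends over a distance $\sim\lambda/\delta$, which the mean free path must exceed. The face must also be specular and the surface field uniform.

Fermi-liquid interactions would rescale the Doppler shift, and with it $H_n$. We have not treated impurities or rough surfaces, and we do not claim that the present theory accounts for the data of Refs. [4–6].

## Appendix A: Convergence and the local limit

**Large $\nu$.** On the whole line, $\gamma=\Gamma\sin\varphi$ satisfies

$$
\gamma(s)=i\int_{-\infty}^sds'\,e^{-2\nu(s-s')}\,V\big[(1-\gamma^2)\sin\varphi-2\zeta\gamma\big],
$$

and $\ln D=i\int ds\,V(\zeta+\gamma\sin\varphi)$. For complex $|a|\le\nu/4$ the integral equation is a contraction on $|\gamma|\le\frac12$. So $\ln D$ is analytic in this disc and is bounded there by $\nu$.

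By Cauchy's estimate, the even terms of $\ln D$ beyond $a^2$ sum to $O(|a|^4/\nu^3)$ for $\nu\ge8|a|$. With Eq. (14), the bracket in Eq. (11) is then $O[(|a|^2+|a|^4)/\nu^3]$. Hence the large-$\nu$ part of Eq. (11) converges uniformly and is analytic in $a$. Integration over $\epsilon$ gives the $m^{-2}$ decay used in Sec. II.

**Large $a$.** For $\epsilon>0$, the ratio $\rho=\psi_2/\psi_1$ satisfies $|\rho|<1$ and

$$
\rho'=m(1-\rho^2)-2(\epsilon+iV)\rho,\qquad \ln|D|=m\,{\rm Re}\int ds\,(\rho-\rho_0),
$$

where $m\rho_0=\nu-\epsilon$. When $\epsilon$ and $m$ are scaled with $a$, the derivative acquires a factor $1/a$. The solution then tends to the attracting root in the unit disc, $m\rho=\sqrt{(\epsilon+iV)^2+m^2}-\epsilon-iV$.

This limit may be taken under the integral in Eq. (11). There are three regions to check.

1. For $\nu\ge8a$, the bound above applies.

2. For $\nu<8a$ and $\epsilon\ge2$, the difference $r=\rho-\rho_0$ obeys $r'=-(\epsilon+\nu+m\rho+2iV)\,r-2iV\rho_0$. The real part of the damping coefficient is at least $\epsilon$, so $|r|\le\min(2,\ 4ae^{-|s|}/\epsilon)$. Therefore $\big|\ln|D|\big|\le{\rm const}\times|m|\,[1+\ln_+(a/\epsilon)]$, which is integrable after scaling.

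3. For $\nu<8a$ and $0<\epsilon<2$, iteration of $\psi'=K\psi$ gives $|D|\le e^{2a}$. It also gives $|\psi|\ge e^{\nu s}/2$ for $e^s\le1/3a$, so Eq. (19) yields $|D|\ge(\zeta/4)(3a)^{-2\nu}$. In this strip $\ln|D|$ contributes only $O(a^2\ln a)$.

To leading order, therefore,

$$
F\simeq\int ds\int dm\int d\epsilon\ {\rm Re}\Big[\sqrt{(\epsilon+iV)^2+m^2}-\nu+\frac{V^2m^2}{2\nu^3}\Big].
$$

Shift the $\epsilon$ contour by $-iV$. The ends of the contour cancel the last term, and the branch cut leaves $2\,\Theta(|V|-|m|)\int_{|m|}^{|V|}\sqrt{x^2-m^2}\,dx$. The integral over $m$ gives $\pi|V|^3/3$, and the integral over $s$ gives Eq. (26).

## Appendix B: Temperature dependence below the first threshold

Let $W=(m^2+1)/[2(\epsilon^2+m^2+1)^{3/2}]$. Its integral over $\epsilon$ is 1, and $2\pi t\sum_nW$ differs from 1 by an exponentially small amount. To that accuracy

$$
F(a,t)=2\pi t\sum_nQ(\epsilon),\qquad Q(\epsilon)=\int dm\,\big[\ln|D|+a^2W\big].
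$$

The function $Q$ is even. The midpoint Euler–Maclaurin formula gives

$$
F(a,t)-F(a)=\frac{\pi^2t^2}3\,Q'(0^+)+o(t^2).
$$

For $|a|<\pi/4$, $D$ has no zeros. So $\ln|D|$ is analytic in $(\nu,\zeta)$ and even in $\zeta$, and only the neighborhood of $\nu=0$ can contribute to $Q'(0^+)$. There we write $\ln|D|=L_0(\zeta)+\nu L_1(\nu,\zeta)$. The derivative

$$
\partial_\epsilon(\nu L_1)=\zeta\,(L_1+\nu\,\partial_\nu L_1)+(1-\zeta^2)\,\partial_\zeta L_1
$$

is bounded and vanishes with $\zeta$. It contributes nothing to $Q'(0^+)$ and at most an integrable logarithm to $Q''$.

From Eq. (20), $L_0=\ln\cos2a+\frac12\ln(1+\zeta^2\tan^22a)$. The first term is independent of $\epsilon$, and the second gives

$$
\frac12\int dm\,\ln\frac{m^2+\epsilon^2\sec^22a}{m^2+\epsilon^2}=\pi|\epsilon|\,(\sec2a-1).
$$

Thus $Q'(0^+)=\pi(\sec2a-1)$, which is Eq. (17). With $\ln|D|$ continued as $\frac12\ln[D(a)D(-a)]$, the argument is uniform in a complex neighborhood of $a$. The result may therefore be differentiated to give Eq. (18).

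## References

1. S. K. Yip and J. A. Sauls, Phys. Rev. Lett. **69**, 2264 (1992).
2. D. Xu, S. K. Yip and J. A. Sauls, Phys. Rev. B **51**, 16233 (1995).
3. B. P. Stojković and O. T. Valls, Phys. Rev. B **51**, 6049 (1995); I. Žutić and O. T. Valls, Phys. Rev. B **56**, 11279 (1997).
4. A. Carrington *et al.*, Phys. Rev. B **59**, R14173 (1999); C. P. Bidinosti *et al.*, Phys. Rev. Lett. **83**, 3277 (1999); A. Bhattacharya *et al.*, Phys. Rev. Lett. **82**, 3132 (1999).
5. D. E. Oates, S.-H. Park and G. Koren, Phys. Rev. Lett. **93**, 197001 (2004).
6. J. A. Wilcox *et al.*, Nat. Commun. **13**, 1201 (2022); arXiv:2008.04050.
7. I. Kosztin and A. J. Leggett, Phys. Rev. Lett. **79**, 135 (1997).
8. M.-R. Li, P. J. Hirschfeld and P. Wölfle, Phys. Rev. Lett. **81**, 5640 (1998); arXiv:cond-mat/9808249.
9. M.-R. Li, P. J. Hirschfeld and P. Wölfle, Phys. Rev. B **61**, 648 (2000).
10. T. Jujo, J. Phys. Soc. Jpn. **74**, 1111 (2005).
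11. D. Agassi and D. E. Oates, Phys. Rev. B **72**, 014538 (2005).
12. N. Schopohl, arXiv:cond-mat/9804064.
13. I. Kosztin, Š. Kos, M. Stone and A. J. Leggett, Phys. Rev. B **58**, 9365 (1998).
14. V. M. Villalba and W. Greiner, Phys. Rev. A **67**, 052707 (2003).
15. D. A. Stone, C. A. Downing and M. E. Portnoi, Phys. Rev. B **86**, 075464 (2012).
16. R. R. Hartmann and M. E. Portnoi, arXiv:1709.07147.
17. P. Pincus, Phys. Rev. **158**, 346 (1967).
18. Yu. S. Barash, M. S. Kalenkov and J. Kurkijärvi, Phys. Rev. B **62**, 6665 (2000); A. Zare, T. Dahm and N. Schopohl, Phys. Rev. Lett. **104**, 237001 (2010).
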